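\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
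\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\dR}{\operatorname{dR}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cj}[1]{{}^{\alpha}#1}

\numberwithin{equation}{subsection}

\begin{document}

\title[Critical values by comparison with Hecke characters]{Critical values of potentially automorphic motives by comparison with Hecke characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrera Salazar and Guerberoff on Deligne's conjecture for twists of potentially automorphic motives. The critical value is compared directly with a product of Hecke $L$-values, by finding both in the Taylor expansion of Eisenstein series at a CM point. No automorphic periods are needed, and the field of rationality becomes smaller. In odd rank we identify a square root that the original statement omits.
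\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the main theorem of \cite{BG}. Let $L/K$ be a CM extension, and let $\psi$ be an algebraic Hecke character of $L$ of infinity type $(m_\tau)$ and weight $w$. We suppose that $\psi$ is critical, which means that $\Phi=\{\tau:m_\tau>m_{\bar\tau}\}$ is a CM type. Write $\psi|_{\A_K^\times}=\psi_0\|\cdot\|^{-w}$ and set $\chi=\psi^2(\psi_0\circ N_{L/K})^{-1}$. The twist of a realization $M$ over $K$ by $\chi$ is $M(\chi)=M\otimes\Res_{L/K}[\chi]$.

Let $M$ be potentially automorphic of rank $n$, with coefficients in $E\subset\C$ and Hodge numbers $p_1(\sigma)>\dots>p_n(\sigma)$ at $\sigma:K\to\C$. Because $M$ is polarized, the Galois group of $K$ acts on $(\det M)(n(n-1)/2)$ by a character $\omega$ with $\omega^2=1$. Let $K(\sqrt\beta)$ be the field that $\omega$ cuts out, and put $g(M)=\sqrt{N_{K/\Q}\beta}$.

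\begin{thm*}
Suppose that $M$ satisfies the descent hypothesis of Theorem \ref{thm:main}, and that
\begin{equation}\label{eq:gap}
m_\tau-m_{\bar\tau}>\max_\sigma\{n-p_n(\sigma)\}\qquad(\tau\in\Phi).
\end{equation}
Let $k>w+n$ be critical for $M(\chi)$, and put $\cR=L(M(\chi),k)/c^+(M(\chi)(k))$.
\begin{enumerate}[(a)]
\item If $n$ is even, then $\cR\in(E\Q(\chi))^\times$. The same holds for odd $n$ if $\det M\cong[\omega](-n(n-1)/2)$.
\item If $n$ is odd and $(2\pi i)^{[K:\Q]n(n-1)/2}\delta(M)\in EK^{\Gal}$, then
\[ \cR\in g(M)\cdot(E\Q(\chi)K^{\Gal})^\times. \]
\end{enumerate}
\end{thm*}

Theorem 4.4.1 of \cite{BG} treats even $n$, and odd $n$ under the hypothesis in (b). Its conclusion is that $\cR$ lies in the larger field $E\Q(\psi)\tilde L$, where $\tilde L\supset L^{\Gal}$ depends on the extension over which $M$ becomes automorphic. The factor $g(M)$ does not appear there. It belongs to $E\Q(\psi)\tilde L$ if the descent has trivial central character on the unitary group, and also if $\det M$ is as in (a), which is what Tate's conjecture predicts for a motive. By (b), the conclusion of \cite{BG} in odd rank holds \emph{if and only if} $g(M)\in E\Q(\psi)\tilde L$. We therefore obtain that conclusion in every case in which it is true. Section \ref{sec:odd} shows that the definitions, read literally, do allow an artificial exception.

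The idea is to compare $M$ with
\[ M_0=[\omega]\oplus[\omega](-1)\oplus\dots\oplus[\omega](1-n). \]
The $L$-function of $M_0(\chi)$ is a product of Hecke $L$-functions, to which Blasius's theorem applies. Linear algebra compares the Deligne periods of $M(\chi)$ and $M_0(\chi)$, so it remains to show that the two $L$-values have a rational quotient. On a definite unitary group, $M_0(\chi)$ corresponds to a one-dimensional automorphic representation. Both $L$-values are then combinations of Taylor coefficients of the same degree, of the same Eisenstein series, at one CM point. By Schur's lemma, Galois conjugation acts on all these coefficients in the obvious way up to a common scalar. This scalar cancels in the quotient, so we never compute it. Finally, a quotient of $L$-values passes through Brauer induction with no further argument.

The proof in \cite{BG} rests instead on the two main theorems of \cite{Gu}, which extend those of Harris \cite{Ha97}. They involve quadratic periods, CM periods, coherent cohomology, differential operators and archimedean zeta integrals. The refinement \cite{GL} follows the same route, and the later work \cite{GHL}, \cite{Lin} builds on it. We use none of these results or tools, and no lemma of \cite{BG}. Apart from standard facts on automorphic forms, we quote Blasius's theorem, the existence of canonical models, and three local results: the unramified doubling integral, the irreducibility of a degenerate principal series, and purity at the bad places.

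Several ideas are borrowed. The doubling method is that of Piatetski-Shapiro and Rallis \cite{GPSR}. That it leads, for definite groups, to Eisenstein series at CM points is familiar from \cite{Ha97} and \cite{Sh00}. The use of the stabilizer of a CM point to control derivatives goes back to Shimura \cite{Sh75}. Lemma \ref{lem:mult} adapts Harris's method \cite{Ha84} of recognizing Eisenstein series by the size of their Hecke eigenvalues, and the expansion \eqref{eq:cauchy} is a case of the binomial formula of \cite{FK}. Lemma \ref{lem:period} is the extreme case of the period formulas of \cite{Ha97} and \cite{Gu}, proved here directly. Chen \cite{Ch} has used ratios of $L$-values to reduce Deligne's conjecture to known cases, by a different method. Brauer induction is used as in \cite{Ta} and \cite{BG}.

\subsection{Organization of the paper}
Section \ref{sec:periods} expresses the Deligne period through Hecke $L$-values. Section \ref{sec:ratio} proves the rationality of ratios of $L$-values on definite unitary groups (Theorem \ref{thm:ratio}). The main theorem is deduced in Section \ref{sec:main}, and Section \ref{sec:odd} discusses the factor $g(M)$.

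\subsection*{Notation and conventions}
Realizations are those of \cite[2.1]{Gu}. As there, their $\lambda$-adic components are assumed strictly compatible whenever an $L$-function is written. The periods $c^+$ and $\delta$ are those of \cite{De1}, taken after restriction of scalars to $\Q$. We extend all coefficients to $F=E\Q(\chi)\subset\C$, and take $L$-values, periods and Hodge numbers at this embedding; in \cite{BG} this is marked by a subscript $1$. For $x,y\in\C^\times$, the relation $x\sim y$ means $x/y\in F$. We write $D_K$ for the discriminant of $K$, $K^{\Gal}$ for its Galois closure in $\C$, and $\A_f$ for its finite ad\`eles.

\section{Realizations and their periods}\label{sec:periods}

\subsection{The Deligne period of a twist}
The character $\chi$ has infinity type $(2m_\tau)$, and its definition gives
\begin{equation}\label{eq:chi}
\psi(x/\bar x)=\chi(x)\|x\|^w\qquad(x\in\A_L^\times).
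\end{equation}
The group $\Aut(\C/F)$ fixes the values of $\chi$ on the finite id\`eles, so it preserves the infinity type and hence $\Phi$.

Let $N$ be a pure realization over $K$. Call an integer $k$ \emph{admissible} for $N$ if
\begin{equation}\label{eq:adm}
p+2m_{\bar\tau}<k\leq p+2m_\tau
\end{equation}
for all $\tau\in\Phi$ and all Hodge types $(p,q)$ of $N$ at $\tau|_K$. The Hodge types of $N(\chi)$ are the pairs $(p+2m_\tau,q+2m_{\bar\tau})$ and their transposes, and those of $N$ are stable under transposition. Thus an admissible integer is critical for $N(\chi)$. The converse holds if the first entry of each of these pairs is the larger one.

\begin{lemma}\label{lem:period}
There is $\Omega\in\C^\times$, depending only on $\chi$ and $k$, such that
\[ c^+(N(\chi)(k))\sim\delta(N)\,\Omega^{\operatorname{rank}N} \]
whenever $k$ is admissible for $N$.
\end{lemma}

\begin{proof}
Put $C=[\chi](k)$ and $X=\Res_{K/\Q}N(\chi)(k)$. Then
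\[ X_B=\bigoplus_{\tau:L\to\C}N_{\tau|_K}\otimes_FC_\tau,\qquad X_{\dR}=N_{\dR}\otimes_{F\otimes K}C_{\dR}, \]
and $c^+(X)$ is the determinant of $X_B^+\otimes_F\C\to(X_{\dR}/\Fil^0)\otimes_F\C$.

Since $\Aut(\C/F)$ preserves $\Phi$, there is an idempotent $e\in F\otimes L$ equal to $1$ on $\bar\Phi$ and to $0$ on $\Phi$, and $F\otimes K\to e(F\otimes L)$ is an isomorphism. Choose an $F\otimes K$-generator $u$ of $eC_{\dR}$, and an $F$-generator $x_\tau$ of $C_\tau$ for each $\tau\in\bar\Phi$. The comparison isomorphism sends $x_\tau$ to $\Omega_\tau$ times the $\tau$-component of $u$, for some $\Omega_\tau\in\C^\times$.

By \eqref{eq:adm} we have $\Fil^0=(1-e)X_{\dR}$, so $X_{\dR}/\Fil^0=N_{\dR}\otimes u$. Complex conjugation exchanges the summands $\tau$ and $\bar\tau$ of $X_B$, so $X_B^+$ projects isomorphically onto $\bigoplus_{\tau\in\bar\Phi}N_{\tau|_K}\otimes x_\tau$. Under these identifications our map is the comparison isomorphism of $\Res_{K/\Q}N$, multiplied by $\Omega_\tau$ on the summand $\tau$. Take $\Omega=\prod_{\tau\in\bar\Phi}\Omega_\tau$.
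\end{proof}

\subsection{Comparison with Hecke characters}
Let $M$ be a regular realization of rank $n$ and weight $n-1$. Suppose that it is polarized, that is, equipped with a non-degenerate pairing $M\otimes M\to E(1-n)$, alternating for even $n$ and symmetric for odd $n$. Define $\omega$, $\beta$ and $M_0$ as in the introduction. For even $n$ the Pfaffian is an isomorphism $\det M\cong E(-n(n-1)/2)$, so $\omega=1$. In all cases $\omega^n=\omega$, and hence $\det M_0=[\omega](-n(n-1)/2)$.

For $N$ of rank $r$, compute $\delta(N)$ in the basis obtained by multiplying an $F\otimes K$-basis of $N_{\dR}$ by a $\Q$-basis of $K$. This gives $\delta(N)\sim D_K^{(r-1)/2}\delta(\det N)$. Consequently
\begin{equation}\label{eq:det}
\delta(M)\sim\delta(M_0)\quad\text{if }\det M\cong\det M_0,\text{ in particular if $n$ is even.}
\end{equation}
Moreover $[\omega]_{\dR}$ is generated by $\sqrt\beta$, so
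\begin{equation}\label{eq:delta0}
\delta(M_0)\sim(2\pi i)^{-[K:\Q]n(n-1)/2}D_K^{n/2}g(M)^n.
\end{equation}

\begin{prop}\label{prop:period}
Assume \eqref{eq:gap}, and let $k>w+n$ be critical for $M(\chi)$. Then $k$ is admissible for $M$, and
\[ c^+(M(\chi)(k))\sim\frac{\delta(M)}{\delta(M_0)}\,L(M_0(\chi),k). \]
\end{prop}

\begin{proof}
By \eqref{eq:gap}, every $p_l(\sigma)+2m_\tau$ with $\tau\in\Phi$ exceeds $w+n$, which is more than half the weight of $M(\chi)$. So $k$ is admissible for $M$. Regularity and $p_1(\sigma)+p_n(\sigma)=n-1$ give $p_n(\sigma)\leq0$ and $p_1(\sigma)\geq n-1$. Hence $k$ is also admissible for $N_l=[\omega](-l)$, for $0\leq l<n$.

Blasius's theorem \cite{Bl} states that a critical value of the $L$-function of an algebraic Hecke character of a CM field, divided by the period $c^+$, lies in the field of values of the character. It applies to $L(N_l(\chi),k)=L(\chi\cdot(\omega\circ N_{L/K}),k-l)$, which is non-zero because $k-l>w+1$. With Lemma \ref{lem:period} it gives $L(N_l(\chi),k)\sim\delta(N_l)\Omega$. Thus $L(M_0(\chi),k)\sim\delta(M_0)\Omega^n$, while $c^+(M(\chi)(k))\sim\delta(M)\Omega^n$.
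\end{proof}

\section{Ratios of automorphic $L$-values}\label{sec:ratio}

\subsection{Definite unitary groups}
In this section $\Phi$ may be any CM type of $L$, and $F\subset\C$ any number field such that $\Aut(\C/F)$ preserves $\Phi$. Let $V=L^n$ carry a totally positive definite hermitian form. Let $G$ be its unitary group over $K$, and $Z$ the center of $G$. We regard $\Mat_n(L)$ as a dense subring of $\prod_{\tau\in\Phi}\Mat_n(\C)$. Fix an integer $m>n$.

Let $\pi$ be an automorphic representation of $G(\A_K)$. We say that $\pi$ has \emph{weights at least $m$} if, at each $\tau\in\Phi$, all entries of the highest weight of $\pi_\infty^\vee$ are at least $m$. At a finite place $v$ where $G$ and $\pi$ are unramified, put
\[ L_v(\pi)=L\bigl(m-\tfrac{n-1}2,\pi_v,\St\bigr), \]
a value of the $L$-factor of the base change of $\pi_v$ to $\GL_n(L\otimes_KK_v)$. The Satake parameters of a unitary representation are bounded by the largest one of the trivial representation. Therefore $L^S(\pi)=\prod_{v\notin S}L_v(\pi)$ converges absolutely and is non-zero.

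\begin{thm}\label{thm:ratio}
Let $\pi$ and $\pi'$ have weights at least $m$ and the same central character. Suppose that $L_v(\pi)$ and $L_v(\pi')$ lie in $F$ for almost all $v$. Then $L^S(\pi)\sim L^S(\pi')$ for every sufficiently large finite set $S$.
\end{thm}

The proof occupies the rest of the section. If $n=1$ then $\pi=\pi'$, so we assume $n\geq2$.

\subsection{Eisenstein series}
Let $H$ be the unitary group of $W=V\oplus(-V)$. It contains $G\times G$, and we identify $G$ with $G\times1$. Let $\cD$ be the set of $z=(z_\tau)_{\tau\in\Phi}$ such that each $z_\tau\in\Mat_n(\C)$ has operator norm less than $1$ for the hermitian form at $\tau$. An element $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $H(K\otimes\R)$ acts on $\cD$ by $\gamma z=(Az+B)(Cz+D)^{-1}$. With all products taken over $\tau\in\Phi$, put
\begin{gather*}
\nu(\gamma)=\prod\det(\gamma_\tau)^m,\qquad\kappa(z)=\prod\det(1-z_\tau)^{-2m},\\
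J(\gamma,z)=\nu(\gamma)^{-1}\prod\det(C_\tau z_\tau+D_\tau)^{2m}.
\end{gather*}
Let $\cM$ be the space of functions $\cF$ on $\cD\times H(\A_f)$ which are holomorphic in $z$, are right invariant under some open subgroup, and satisfy $\cF(\gamma z,\gamma h)=J(\gamma,z)\cF(z,h)$ for $\gamma\in H(K)$. These are the hermitian modular forms of weight $2m$.

Let $P\subset H$ be the stabilizer of the diagonal $\Delta\subset W$, and write $p_\Delta$ for the restriction of $p\in P$ to $\Delta$. Let $I$ be the space of smooth functions on $H(\A_f)$ such that
\[ f(ph)=\|\det p_\Delta\|_L^m\,f(h)\qquad(p\in P(\A_f)). \]
The group $H(\A_f)$ acts on $\cM$ and on $I$ by right translation. The local factors of $I$ are the degenerate principal series $I_v(s)$ at $s=m-n/2$. These are irreducible for real $s>n/2$, at split and non-split places alike \cite{KS}. Hence $\End_{H(\A_f)}(I)=\C$.

Identify $W/\Delta$ with $V$ by $(x,y)\mapsto y-x$. If $p\in P(K)$ acts on it by $p'$, then $p'(1-z)=(1-pz)(Cz+D)$. Since $\det p=\det p_\Delta\det p'$ and $\det p'=\overline{\det p_\Delta}^{\,-1}$, we get
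\[ J(p,z)^{-1}\kappa(pz)=N_{L/\Q}(\det p_\Delta)^m\kappa(z). \]
By the product formula, the series
\[ \cE_f(z,h)=\sum_{\gamma\in P(K)\backslash H(K)}J(\gamma,z)^{-1}\kappa(\gamma z)f(\gamma h)\qquad(f\in I) \]
is therefore well defined. As $m>n$, it converges absolutely and locally uniformly by Godement's criterion. It defines an $H(\A_f)$-equivariant map $\cE:I\to\cM$.

Because $V$ is anisotropic, each maximal isotropic subspace of $W$ is the graph of a unique element of $G(K)$. So $G(K)$ is a set of representatives for $P(K)\backslash H(K)$, and
\begin{equation}\label{eq:eis}
\cE_f(z,1)=\sum_{\gamma\in G(K)}f(\gamma)\nu(\gamma)\kappa(\gamma z).
\end{equation}
Here $\gamma z$ is just the matrix product.

\begin{lemma}\label{lem:mult}
The space $\Hom_{H(\A_f)}(I,\cM)$ has dimension at most one.
\end{lemma}

\begin{proof}
View $\cM$ as a space of automorphic forms on $H(\A_K)$. A full flag in $\Delta$ gives parabolic subgroups $P=P_0,P_1,\dots,P_n=H$, where $P_r$ has Levi factor $\GL_{n-r,L}\times U(r,r)$. Let $\cF_r$ be the constant term of $\cF\in\cM$ along $P_r$. On the tube domain, the Fourier expansion of $\cF$ is indexed by positive semi-definite hermitian matrices. The terms of $\cF_r$ are those whose index vanishes outside the last $r\times r$ block. Hence $a\in\GL_{n-r}(L\otimes\R)$ acts on $\cF_r$ on the left by $\|\det a\|^m$. By strong approximation, $\cF_r$ is a sum of functions on which $\GL_{n-r}(\A_L)$ acts through characters $(\xi\|\cdot\|^m)\circ\det$, with $\xi$ a Hecke character of finite order.

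Let $\Lambda:I\to\cM$ be equivariant and non-zero, and take the least $r$ such that some $\Lambda(f)_r$ is non-zero. All the $\Lambda(f)_r$ are then cuspidal on $U(r,r)$. For each $\xi$ that occurs, projection gives a non-zero map from $I$ to the unnormalized induction from $P_r(\A_f)$ of $((\xi\|\cdot\|^m)\circ\det)\otimes\rho_f$. Here $\rho$ is a cuspidal, hence unitary, representation of $U(r,r)$.

Compare the sums of the Satake parameters of the two sides at a place $v=\mathfrak p\bar{\mathfrak p}$ of norm $q$ which splits in $L$. With $s_l=m-l+\frac12$, we find for almost all such $v$ that
\[ \sum_{l=1}^n(q^{s_l}+q^{-s_l})=\sum_{l=r+1}^n\bigl(\xi(\bar{\mathfrak p})^{-1}q^{s_l}+\xi(\mathfrak p)q^{-s_l}\bigr)+a_v, \]
where $a_v$ is the sum of the parameters of $\rho_v$. The trivial bound for the first Hecke operator of $\GL_{2r}$ gives $|a_v|\leq2rq^{r-1/2}$, and $r\leq n<m$. Divide by $q^{s_1}$ and let $q\to\infty$. The left side tends to $1$, and the right side tends to $0$ unless $r=0$. So $r=0$, and $\xi(\bar{\mathfrak p})\to1$. As $\xi$ has finite order and the split primes of $L$ have density one, $\xi=1$.

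Thus the constant term along $P$ embeds our space in $\End_{H(\A_f)}(I)=\C$.
\end{proof}

\subsection{Conjugation of Taylor coefficients}
The domain $\cD$ defines a Shimura datum for $\Res_{K/\Q}H$. Its origin is the homomorphism $a\mapsto(a/\bar a,1)_{\tau\in\Phi}$, which factors through the torus $Z\subset G$ and has the same reflex field as $\Phi$. That field is contained in $F$. Let $\Sh$ be the Shimura variety and $\cL$ the automorphic line bundle with factor of automorphy $J$. On the compact dual, a product of Grassmannians with tautological bundles $\mathcal T_\tau$, it corresponds to $\bigotimes_{\tau\in\Phi}(\det\mathcal T_\tau)^{2m}\otimes(\det W_\tau)^{-m}$, which is defined over $F$. We use the following two facts about canonical models (\cite[2.2 and 2.7]{De2}, \cite[III.5.1]{Mi}).
\begin{enumerate}[(i)]
\item The pair $(\Sh,\cL)$ has an $H(\A_f)$-equivariant model over $F$.
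\item In this model, each $\alpha\in\Aut(\C/F)$ sends the point $[0,1]$ to $[0,t]$ for some $t\in Z(\A_f)$.
\end{enumerate}
Fix $\alpha$ and $t$ as in (ii). Since $n\geq2$, Koecher's principle gives $\cM=H^0(\Sh_\C,\cL)$. By (i), $\alpha$ induces a semilinear bijection $\cF\mapsto\cj\cF$ of $\cM$ which commutes with $H(\A_f)$. It also acts on $I$, by $\cj f=\alpha\circ f$. Conjugating $\cE$ by these two actions gives another linear equivariant map $I\to\cM$. By Lemma \ref{lem:mult}, there is a constant $c$ such that
\begin{equation}\label{eq:conj}
\cj(\cE_f)=c\,\cE_{\cj f}\qquad(f\in I).
\end{equation}

For $d=(d_\tau)_{\tau\in\Phi}$, let $\cP_d$ be the space of polynomials in $z$ that are homogeneous of degree $d_\tau$ in each $z_\tau$. Write $[\cF]_d\in\cP_d$ for the corresponding part of the Taylor series of $\cF(z,1)$ at $z=0$. For $Q\in\cP_d$, define $\cj Q$ by applying $\alpha$ to the coefficients and replacing $z_\tau$ by $z_{\alpha\tau}$. We denote its degree by $\alpha d$. Then $\cj Q(x)=\alpha(Q(x))$ for $x\in\Mat_n(L)$. Note also that $\alpha$ fixes $\nu(\gamma)$ for $\gamma\in H(K)$.

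\begin{lemma}\label{lem:taylor}
There are constants $c'_d\neq0$ such that $[t\cdot\cj\cF]_{\alpha d}=c'_d\,\cj([\cF]_d)$ for all $\cF\in\cM$.
\end{lemma}

\begin{proof}
At any sufficiently small level, the map $z\mapsto[z,1]$ identifies the completed local ring of $\Sh_\C$ at $[0,1]$ with $\cO=\C[[z]]$. It identifies the completed stalk of $\cL$ with a free module $\cO\epsilon$, in which $\cF$ has image $\cF(z,1)\epsilon$.

By (ii), conjugation by $\alpha$ followed by translation by $t$ induces compatible continuous semilinear automorphisms $\Theta$ of $\cO$ and $\cO\epsilon$. Translation by $(\gamma_1,\gamma_2)\in G(K)^2$ fixes $[0,1]$ too. It acts by
\[ Q(z)\mapsto Q(\gamma_1^{-1}z\gamma_2),\qquad\epsilon\mapsto\nu(\gamma_1)^{-1}\nu(\gamma_2)\epsilon. \]
This action commutes with $\Theta$, because $t$ is central in $G\times G$. It also commutes with the semilinear automorphisms $\Theta_0$ given by $Q\mapsto\cj Q$ and $\epsilon\mapsto\epsilon$.

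So $\Theta\Theta_0^{-1}$ is $\C$-linear and commutes with $G(K)^2$. Now $G(K)$ is dense in $G(K\otimes\R)$, and likewise for $Z$. Hence the spaces $\cP_d$ and $\cP_d\epsilon$ are the eigenspaces of $Z(K)$ in $\cO$ and $\cO\epsilon$, and for each $\tau$ the linear forms in $z_\tau$ form an irreducible representation of $G(K)^2$. By Schur's lemma, $\Theta\Theta_0^{-1}$ is a non-zero scalar on each of these spaces of linear forms, and on $\C\epsilon$. Being multiplicative, it is a non-zero scalar on every $\cP_d\epsilon$.
\end{proof}

For $f\in I$ and $Q\in\cP_d$, put
\[ \langle f,Q\rangle=\sum_{\gamma\in G(K)}f(\gamma)\nu(\gamma)Q(\gamma). \]
This converges absolutely, since \eqref{eq:eis} does so at $z=0$ and $G(K\otimes\R)$ is compact.

\begin{prop}\label{prop:sums}
There are constants $c_d$ such that $\alpha\langle f,Q\rangle=c_d\langle t\cdot\cj f,\cj Q\rangle$ for all $f\in I$ and $Q\in\cP_d$.
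\end{prop}

\begin{proof}
Let $\kappa_d\in\cP_d$ be the part of $\kappa$ of degree $d$, so that $\cj\kappa_d=\kappa_{\alpha d}$. For $x\in\Mat_n(L)$ put $Q_x(z)=\kappa_d(zx)$. By \eqref{eq:eis}, for every $f$ we have
\[ [\cE_f]_d(x)=\langle f,Q_x\rangle,\qquad[\cE_f]_{\alpha d}(x)=\langle f,\cj Q_x\rangle. \]
Apply Lemma \ref{lem:taylor} to $\cE_f$, use \eqref{eq:conj}, and evaluate at $x$. This proves the assertion for $Q=Q_x$, with $c_d=c/c'_d$.

Both sides are semilinear in $Q$, so it remains to see that the $Q_x$ span $\cP_d$. Cauchy's identity \cite[I, (4.3)]{Ma} gives
\begin{equation}\label{eq:cauchy}
\det(1-y)^{-2m}=\sum_\mu s_\mu(1^{2m})\tr\rho_\mu(y).
\end{equation}
Here $\rho_\mu$ runs over the irreducible polynomial representations of $\GL_n$. The coefficient $s_\mu(1^{2m})$ is the dimension of the representation of $\GL_{2m}$ with the same partition, and is positive because $2m\geq n$. So $\kappa_d$ is a combination, with no zero coefficient, of the characters of the inequivalent irreducible representations $\bigotimes_\tau\rho_{\mu_\tau}$ with $|\mu_\tau|=d_\tau$. By Burnside's theorem and the density of $\Mat_n(L)$, the span of its translates $Q_x$ contains all matrix coefficients of these representations. These span $\cP_d$.
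\end{proof}

\subsection{Proof of Theorem \ref{thm:ratio}}
Let $\cA_d$ be the space of functions $\phi$ on $G(\A_f)$, right invariant under some open subgroup, such that for each $g$ there is $Q_g\in\cP_d$ with
\[ \phi(\gamma g)=\nu(\gamma)Q_g(\gamma)\qquad(\gamma\in G(K)). \]
Such functions are bounded, and $\cj\phi=\alpha\circ\phi$ lies in $\cA_{\alpha d}$. For $f\in I$ put
\[ \zeta(f,\phi)=\int_{G(\A_f)}f(g)\phi(g)\,dg, \]
where compact open subgroups have rational volume. Let $U$ be such a subgroup fixing $f$ and $\phi$, and let $g_1,\dots,g_s$ represent $G(K)\backslash G(\A_f)/U$. The integral converges absolutely and equals
\[ \sum_l\frac{\operatorname{vol}(U)}{|G(K)\cap g_lUg_l^{-1}|}\,\langle g_l\cdot f,Q_{g_l}\rangle. \]
Proposition \ref{prop:sums} therefore gives
\begin{equation}\label{eq:zeta}
\alpha(\zeta(f,\phi))=c_d\,\zeta(t\cdot\cj f,\cj\phi)\qquad(f\in I,\ \phi\in\cA_d).
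\end{equation}

Choose $\phi\in\pi$ and $\phi'\in\pi'$ with $\phi(1)=\phi'(1)=1$, and restrict them to $G(\A_f)$. For $\gamma\in G(K)$ we have $\phi(\gamma_fg)=\phi(g\gamma_\infty^{-1})$, a matrix coefficient of $\pi_\infty^\vee$. Since $\pi$ has weights at least $m$, it follows that $\phi\in\cA_d$, where $d$ is determined by the central character $\omega_\pi$. So $\phi'\in\cA_d$ as well.

Let $U=\prod U_v$ fix $\phi$ and $\phi'$, and give each $U_v$ volume one. Take $S$ so large that, outside $S$, all data are unramified and $L_v(\pi),L_v(\pi')\in F$. Define a $\Q$-valued element $f=\bigotimes f_v$ of $I$ as follows. For $v\in S$, taking graphs embeds $G(K_v)$ as an open subset of $P(K_v)\backslash H(K_v)$; let $f_v$ be supported on $P(K_v)U_v$ and equal to $1$ on $U_v$. For $v\notin S$, let $f_v$ be the spherical vector with $f_v(1)=1$.

The unramified doubling formula (\cite{GPSR}, \cite[Theorem 3.1]{Li}) states that, for $v\notin S$, integration against $f_v$ over $G(K_v)$ acts on the spherical vector of an unramified representation $\pi_v$ by the scalar
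\[ b_v^{-1}L\bigl(m-\tfrac{n-1}2,\pi_v,\St\bigr),\qquad b_v=\prod_{l=0}^{n-1}L_v(2m-l,\varepsilon_{L/K}^l), \]
provided that the integral converges absolutely. Here $\varepsilon_{L/K}$ is the quadratic character of $L/K$. Hence, with $b^S=\prod_{v\notin S}b_v$,
\[ \zeta(f,\phi)=L^S(\pi)/b^S,\qquad\zeta(f,\phi')=L^S(\pi')/b^S. \]

The same formula applies to $\cj\phi$, a bounded Hecke eigenfunction with the conjugate eigenvalues. By the Satake isomorphism, the inverse of the $L$-factor at $m-\frac{n-1}2$ is the eigenvalue of a fixed $\Q$-valued Hecke operator. So the $L$-factor of $\cj\phi$ at $v\notin S$ is $\alpha(L_v(\pi))=L_v(\pi)$, and $\zeta(f,\cj\phi)=\zeta(f,\phi)$. As $\cj f=f$ and $t$ is central, \eqref{eq:zeta} becomes
\[ \alpha(\zeta(f,\phi))=c_d\,\alpha(\omega_\pi(t))^{-1}\zeta(f,\phi). \]
This also holds for $\phi'$, with the same factor. So $L^S(\pi)/L^S(\pi')$ is fixed by every $\alpha\in\Aut(\C/F)$, and lies in $F$. \qed

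\section{The main theorem}\label{sec:main}

\subsection{Automorphic realizations and descent}
We recall the setting of \cite[Section 4]{BG}. A regular, polarized realization $M$ of rank $n$ and weight $n-1$ is \emph{automorphic} if there is a self-dual, cohomological, cuspidal representation $\Pi$ of $\GL_n(\A_K)$, of weight $(a_{\sigma,l})$, such that $p_l(\sigma)=a_{\sigma,l}+n-l$ and $L_v(M,s)=L_v(s-\frac{n-1}2,\Pi)$ for almost all $v$.

By a \emph{descent} of $\Pi$ we mean an automorphic representation $\pi_0$ of a group $G$ as in Section \ref{sec:ratio} with two properties. Its base change agrees with $\Pi_L$ at almost all places, and $\pi_{0,\infty}^\vee$ has highest weight $(a_{\tau|_K,l})_l$ at each $\tau\in\Phi$. A \emph{good descent} in the sense of \cite[4.2]{BG} lives on the similitude group. Restricting its automorphic forms to $G$ and taking an irreducible constituent gives a descent in our sense. We do not need the remaining conditions that are imposed on good descents.

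A polarized realization $M$ is \emph{potentially automorphic} if $M_{K'}$ is automorphic for some finite, totally real Galois extension $K'/K$. In that case we fix, by Brauer's theorem, a relation
\begin{equation}\label{eq:brauer}
1=\sum_jn_j\Ind_{\Gal(K'/K_j)}^{\Gal(K'/K)}1
\end{equation}
with $n_j\in\Z$ and each $\Gal(K'/K_j)$ solvable. By solvable descent \cite{AC}, each $M_{K_j}$ is automorphic, attached to some $\Pi_j$. Put $L_j=LK_j$. The field $\tilde L$ of \cite{BG} is the compositum of the $L_j^{\Gal}$.

\subsection{The automorphic case}

\begin{prop}\label{prop:aut}
Let $M$ be automorphic, and suppose that $\Pi$ has a descent. If $k>w+n$ is admissible for $M$, then $L^S(M(\chi),k)\sim L^S(M_0(\chi),k)$ for all sufficiently large $S$.
\end{prop}

\begin{proof}
Let $\pi_0$ be a descent and $\eta$ its central character. Comparing the determinants of the Satake parameters gives $\eta(x/\bar x)=\omega(N_{L/K}x)$ for $x\in\A_L^\times$. Since $\omega^n=\omega$, Hilbert's Theorem 90 shows that $\eta^n=\eta$. Hence
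\[ \pi=\pi_0\otimes(\psi\circ\det)\qquad\text{and}\qquad\pi'=(\eta\psi)\circ\det \]
have the same central character.

Put $m=k-w>n$. At $\tau\in\Phi$, the smallest entry of the highest weight of $\pi_\infty^\vee$ is $p_n(\tau|_K)+m_\tau-m_{\bar\tau}$, which is at least $m$ by \eqref{eq:adm}. For $\pi'$ all the entries equal $m_\tau-m_{\bar\tau}$, which is no smaller because $p_n(\tau|_K)\leq0$. Finally, by \eqref{eq:chi}, for almost all $v$ we have
\[ L_v(\pi)=L_v(M(\chi),k),\qquad L_v(\pi')=L_v(M_0(\chi),k), \]
and these numbers lie in $F$. Now apply Theorem \ref{thm:ratio}.
\end{proof}

\subsection{The potentially automorphic case}

\begin{thm}\label{thm:main}
Let $M$ be potentially automorphic, and suppose that each $\Pi_j$ has a descent to a totally definite unitary group for $L_j/K_j$. Assume \eqref{eq:gap}. Then, for every critical integer $k>w+n$ of $M(\chi)$,
\[ \frac{L(M(\chi),k)}{c^+(M(\chi)(k))}\sim\frac{\delta(M_0)}{\delta(M)}. \]
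In particular, statements (a) and (b) of the introduction hold.
\end{thm}

\begin{proof}
By Proposition \ref{prop:period}, $k$ is admissible for $M$. It remains admissible when $(M,\psi)$ is replaced by $(M_{K_j},\psi\circ N_{L_j/L})$. By \eqref{eq:chi} this replaces $\chi$ by $\chi_j=\chi\circ N_{L_j/L}$, and $\Q(\chi_j)\subset F$. Since $L\otimes_KK_j=L_j$, relation \eqref{eq:brauer} and Artin formalism give
\[ \frac{L^S(M(\chi),k)}{L^S(M_0(\chi),k)}=\prod_j\left(\frac{L^S(M_{K_j}(\chi_j),k)}{L^S(M_{0,K_j}(\chi_j),k)}\right)^{n_j}. \]
For large $S$ the right side lies in $F^\times$, by Proposition \ref{prop:aut}.

The omitted Euler factors have coefficients in $F$, and we check that they have no pole at $k$. The Galois representations attached to a self-dual, cohomological, cuspidal representation over $K'$ have pure Weil--Deligne representations, of weight $n-1$, at all places not dividing the residue characteristic of $\lambda$ \cite[Theorem 2.1.1]{BLGGT}. Hence the eigenvalues of a Frobenius element at $v$ on $M_\lambda$ have absolute value at most $q_v^{n-1}$. This is clear for $M_0$ too. After twisting by $\chi$ the bound is $q_v^{w+n-1}<q_v^k$, as required.

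Thus $L(M(\chi),k)\sim L(M_0(\chi),k)$, and the formula follows from Proposition \ref{prop:period}. Then \eqref{eq:det} gives (a). Formula \eqref{eq:delta0} gives (b), because $D_K^{1/2}\in K^{\Gal}$ and $g(M)^2\in\Q^\times$.
\end{proof}

\section{Remarks about odd rank}\label{sec:odd}

\subsection{When the square root can be dropped}
Let $n$ be odd, and assume the hypothesis in (b), which is Hypothesis 4.3.1 of \cite{BG}. If $\det M\cong[\omega](-n(n-1)/2)$, then \eqref{eq:det} and \eqref{eq:delta0} show that $g(M)\in FK^{\Gal}$. If instead the descent of some $\Pi_j$ has trivial central character, then $\omega$ becomes trivial over $L_j$. In that case $\sqrt\beta\in L_j$, so $g(M)\in\tilde L$. In both situations (b) gives $\cR\in(E\Q(\psi)\tilde L)^\times$, exactly as stated in \cite{BG}.

\subsection{An example}
Some such condition is needed, because the axioms for a realization do not tie $\delta(M)$ to $\omega$. Take $K'=K=E=\Q$, $L=\Q(i)$ and $n=1$. Let $M$ have the Betti and de Rham components of $\Q(0)$, and let the Galois group act on its $\ell$-adic components by the even character $\omega$ of $\Q(\sqrt5)$. This is an automorphic realization with $\delta(M)=1$. The quadratic character of $L(\sqrt{2+i})/L$ is a self-dual automorphic representation of the similitude group $\Res_{L/\Q}\mathbb G_m$. Its restriction to the unitary group is a descent of $\omega$, since $(2+i)(2-i)=5$. Let $\psi$ be the unramified character with $\psi((a))=a^4$, and let $k=8$. Theorem \ref{thm:main} gives $\cR\in\sqrt5\,\Q(i)^\times$, whereas $E\Q(\psi)\tilde L=\Q(i)$.

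\end{document}
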